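\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\rmd{{\rm d}}

\begin{document}

\title[Localization of strongly VRJP]{A short proof of localization for the
strongly vertex-reinforced jump process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raimond and Nguyen proved that the vertex-reinforced jump process on a complete
graph, with weight $w(t)=t^\alpha$ and $\alpha>1$, almost surely spends an
infinite time at exactly one vertex. We give a short elementary proof, based on
an explicit bound for the density of the local times which is preserved by the
dynamics. The proof applies to every locally bounded weight with integrable
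reciprocal, and extends to all finite connected graphs.\\

\textbf{R\'esum\'e.} Raimond et Nguyen ont montr\'e que, sur un graphe complet,
le processus de sauts renforc\'e par sites de poids $w(t)=t^\alpha$, $\alpha>1$,
passe presque s\^urement un temps infini en un unique sommet. Nous en donnons une
preuve courte et \'el\'ementaire, fond\'ee sur une majoration explicite de la
densit\'e des temps locaux, pr\'eserv\'ee par la dynamique. La preuve vaut pour
tout poids localement born\'e d'inverse int\'egrable et s'\'etend \`a tout graphe
fini connexe.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a connected simple graph on the vertex set $V=\{1,\dots,d\}$, with
$d\ge2$, and write $i\sim j$ when $i$ and $j$ are adjacent. Fix a Borel weight
function $w:(0,\infty)\to(0,\infty)$, bounded on compact sets. Given a starting
vertex and initial local times $\ell\in(0,\infty)^d$, the
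\textit{vertex-reinforced jump process} (VRJP) is the right-continuous process
$X$ on $V$ governed by two rules:
\begin{enumerate}
\item[i.] the local time of a vertex $j$ at time $t$ is
$L(j,t)=\ell_j+\int_0^t\mathbf{1}_{\{X_s=j\}}\rmd s$;
\item[ii.] given the past up to time $t$, the process jumps to each $j\sim X_t$
at rate $w(L(j,t))$.
\end{enumerate}
We call the reinforcement \textit{strong} if
\begin{equation}\label{eq:strong}
W(r):=\int_r^\infty\frac{\rmd u}{w(u)}<\infty\qquad\text{for all }r>0.
\end{equation}

The model is due to Werner. For linear $w$, Davis and Volkov \cite{DV04} proved
that all local times on a finite graph are unbounded, and Sabot and Tarr\`es
\cite{ST15} represented the process, after a time change, as a mixture of Markov
jump processes. For $w(t)=t^\alpha$ with $\alpha>1$, Raimond and Nguyen
\cite{RN21} proved that on a complete graph only one local time is unbounded.
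They compare the occupation measure with the solution of a differential equation,
and rule out its unstable equilibria by a non convergence theorem. Collevecchio,
Nguyen and Volkov \cite{CNV22} then treated $\mathbb Z$, and Collevecchio and
Nguyen \cite{CN24} treated graphs of bounded degree, for weights satisfying
\eqref{eq:strong} together with monotonicity and growth conditions. These two
works decompose $W(L(i,t))-W(L(j,t))$ as a semimartingale and also rely on a non
convergence theorem; \cite{CN24} uses in addition a Poisson equation and the
matrix-tree theorem.

The purpose of this note is to prove the theorem of \cite{RN21} with none of
these tools. We only use the Markov property of the pair formed by the position
and the local times, and an explicit function which bounds its density at all
times. Explicit invariant measures for such pairs are a familiar tool for
self-repelling walks (see, e.g., T\'oth and Vet\H{o} \cite{TV11}). For the linear
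VRJP, averaging over the initial local times appears in the isomorphism theorem
of Bauerschmidt, Helmuth and Swan \cite{BHS19}. To our knowledge, the bound below
and its use for localization are new.

Section \ref{sec:outline} states the theorem and Section \ref{sec:notation} fixes
the notation. The density bound is proved in Section \ref{sec:dynamics}. In
Section \ref{sec:localization} we deduce the theorem, and then extend it to other
graphs.

\section{Main result and outline of proof}\label{sec:outline}

\begin{theorem}\label{thm:main}
Let $G$ be complete and let $w$ satisfy \eqref{eq:strong}. For every starting
vertex and all positive initial local times, almost surely exactly one vertex $v$
satisfies $L(v,\infty)=\infty$.
\end{theorem}

For $w(t)=t^\alpha$ with $\alpha>1$ we have $W(r)=r^{1-\alpha}/(\alpha-1)$, so
this contains the main result of \cite{RN21}.

The proof rests on the function
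\begin{equation}\label{eq:rho}
\rho(i,\ell)=\prod_{k\ne i}\frac1{w(\ell_k)},
\qquad i\in V,\quad \ell\in(0,\infty)^d.
\end{equation}
If the position and the local times have a joint density bounded by $C\rho$ at
time $0$, the same bound holds at all times (Lemma \ref{lem:density}). As $1/w$
is integrable at infinity, the local time of an \textit{unoccupied} vertex is
then unlikely to be large, uniformly in time. But of any two vertices, at least
one is unoccupied. This proves the theorem for almost every initial condition
(Lemma \ref{lem:ae}). An arbitrary initial condition reduces to this case,
because the local times acquire a density once every vertex has been visited
(Lemma \ref{lem:every}).

\section{Preliminary notation}\label{sec:notation}

Set $L_t=(L(1,t),\dots,L(d,t))$ and let $\P_{i,\ell}$ be the law of the process
started from $(X_0,L_0)=(i,\ell)$. On $V\times(0,\infty)^d$, the words
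``density'' and ``almost every'' refer to the product of counting measure and
Lebesgue measure. Let $e_1,\dots,e_d$ be the canonical basis of $\mathbb R^d$,
let $\tau_1<\tau_2<\cdots$ be the jump times, with $\tau_0=0$, and put
$$R(i,\ell)=\sum_{j\sim i}w(\ell_j).$$
During a stay at $i$ only the $i$-th local time changes, so the jump rates are
constant. Thus, for $j\sim i$,
\begin{equation}\label{eq:step}
\begin{aligned}
\P_{i,\ell}[\tau_1>s]&=e^{-sR(i,\ell)},\\
\P_{i,\ell}[\tau_1\in\rmd s,\ X_{\tau_1}=j]&=w(\ell_j)\,e^{-sR(i,\ell)}\,\rmd s,
\end{aligned}
\end{equation}
and after such a jump the Markov process $(X,L)$ starts afresh from
$(j,\ell+se_i)$. Almost surely each $\tau_n$ is finite, and $\tau_n\to\infty$
because the rates are bounded on bounded time intervals.

The sum of the local times grows at unit speed, so at least one of them is
unbounded. We therefore have to rule out the event
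$$B=\{L(j,\infty)=\infty\text{ for at least two vertices }j\}.$$

\section{Dynamics of the density of the local times}\label{sec:dynamics}

We use two properties of $\rho$. First, neither $\rho(i,\ell)$ nor $R(i,\ell)$
depends on $\ell_i$. Second, \eqref{eq:rho} gives
$\rho(j,\ell)w(\ell_i)=\rho(i,\ell)w(\ell_j)$, and hence
\begin{equation}\label{eq:balance}
\sum_{j\sim i}\rho(j,\ell)\,w(\ell_i)=\rho(i,\ell)\,R(i,\ell).
\end{equation}

\begin{lemma}\label{lem:density}
Suppose that $(X_0,L_0)$ has a density $p\le C\rho$, where $C$ is a constant.
Then for every $t\ge0$, $(X_t,L_t)$ has a density bounded by $C\rho$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that, for all $t$, the law of $(X_t,L_t)$ restricted
to the event $\{t<\tau_n\}$ has a density $p^n_t\le C\rho$. Letting $n\to\infty$
then gives the lemma. For $n=0$, take $p^0_t=0$.

Assume the claim for $n$. Fix $(i,\ell)$ and write $R=R(i,\ell)$. There are two
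ways to be at $(i,\ell)$ at a time $t<\tau_{n+1}$. Either the process started
from $(i,\ell-te_i)$ and has not jumped. Or, at some time $t-s$ and after fewer
than $n$ earlier jumps, it jumped to $i$ from a state $(j,\ell-se_i)$, which
happens at rate $w(\ell_i-s)$, and then stayed at $i$ for a time $s$. Since
translations preserve Lebesgue measure, \eqref{eq:step} gives the density
\begin{align*}
p^{n+1}_t(i,\ell)={}&p(i,\ell-te_i)\,e^{-tR}\\
&+\int_0^t\sum_{j\sim i}p^n_{t-s}(j,\ell-se_i)\,w(\ell_i-s)\,e^{-sR}\,\rmd s,
\end{align*}
where terms involving a non-positive local time are read as $0$. By the induction
hypothesis and \eqref{eq:balance} at the point $\ell-se_i$,
$$\sum_{j\sim i}p^n_{t-s}(j,\ell-se_i)\,w(\ell_i-s)\le C\rho(i,\ell)\,R.$$
We also have $p(i,\ell-te_i)\le C\rho(i,\ell)$. Therefore
\[
p^{n+1}_t(i,\ell)\le
C\rho(i,\ell)\left(e^{-tR}+\int_0^tRe^{-sR}\,\rmd s\right)=C\rho(i,\ell).
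\qedhere
\]
\end{proof}

\section{Localization at a single vertex}\label{sec:localization}

In this section $w$ satisfies \eqref{eq:strong}.

\subsection{Almost every initial condition}

\begin{lemma}\label{lem:ae}
For almost every $(i,\ell)$, we have $\P_{i,\ell}[B]=0$.
\end{lemma}

\begin{proof}
Fix $0<a<b$, and let $\P$ be the law of the process when $(X_0,L_0)$ is uniform
on $V\times[a,b]^d$. As $a$ and $b$ are arbitrary, it suffices to show that
$\P[B]=0$. The function $\rho$ is bounded away from $0$ on $V\times[a,b]^d$, so
Lemma \ref{lem:density} applies with some finite $C$. Moreover, $L_t$ lies in
$$D_t=\{\ell\in[a,\infty)^d:\ t\le\ell_1+\dots+\ell_d\le t+bd\}.$$
Hence, for $i\ne j$ and $r>0$,
\begin{align*}
\P[X_t=i,\ L(j,t)>r]
&\le C\int_{D_t\cap\{\ell_j>r\}}\ \prod_{k\ne i}\frac1{w(\ell_k)}\ \rmd\ell\\
&\le C\,bd\,W(a)^{d-2}\,W(r).
\end{align*}
Here we integrated first over $\ell_i$. This variable is absent from the
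integrand and, given the others, is confined to an interval of length $bd$.

Let $B_{t,r}$ be the event that at least two local times exceed $r$ at time $t$.
On this event $L(j,t)>r$ for some $j\ne X_t$. Summing over $i\ne j$, we obtain
$\P[B_{t,r}]\le C'W(r)$, where $C'$ depends on neither $t$ nor $r$. The events
$B_{t,r}$ increase with $t$ and their union contains $B$. Thus
$\P[B]\le C'W(r)$, which tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{Every initial condition}

Let $A$ be the event that $X$ visits every vertex.

\begin{lemma}\label{lem:every}
For every $(i,\ell)$, we have $\P_{i,\ell}[A\cap B]=0$.
\end{lemma}

\begin{proof}
Up to a null set, $A$ is the union of the countably many events
$$A_\gamma=\{X_{\tau_0}=i_0,\dots,X_{\tau_n}=i_n\},$$
where $\gamma=(i_0,\dots,i_n)$ is a path from $i$ with
$\{i_0,\dots,i_{n-1}\}=V$. Fix such a path. By \eqref{eq:step}, on $A_\gamma$ the
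holding times $s_k=\tau_{k+1}-\tau_k$, $0\le k<n$, have a joint density, and
$$L_{\tau_n}=\ell+s_0e_{i_0}+\dots+s_{n-1}e_{i_{n-1}}.$$
The right-hand side is an affine map from $\mathbb R^n$ \textit{onto}
$\mathbb R^d$, so the preimage of a Lebesgue null set is null. The law of
$L_{\tau_n}$ restricted to $A_\gamma$ is therefore absolutely continuous. The
Markov property at $\tau_n$ and Lemma \ref{lem:ae} now give
\[
\P_{i,\ell}[A_\gamma\cap B]
=\E_{i,\ell}\big[\mathbf 1_{A_\gamma}\,\P_{i_n,L_{\tau_n}}[B]\big]=0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a complete graph, as long as a vertex $j$ is unvisited, the process jumps to
it at the constant rate $w(\ell_j)>0$, whatever its position. The hitting time of
$j$ is thus exponential, and $\P_{i,\ell}[A]=1$. By Lemma \ref{lem:every},
$\P_{i,\ell}[B]=0$.
\end{proof}

\subsection{Extension to other graphs}

The three lemmas did not use the completeness of $G$, and this gives a more
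general statement. On an infinite graph, we define the process by
\eqref{eq:step} up to time $\lim_n\tau_n$.

\begin{corollary}\label{cor:general}
Consider a VRJP satisfying \eqref{eq:strong} on a connected, locally finite
simple graph with at least two vertices. Almost surely on the event that $X$
visits finitely many vertices, exactly one local time is unbounded. In
particular, Theorem \ref{thm:main} holds on every finite connected graph.
\end{corollary}

\begin{proof}
Fix a finite connected set $S$ containing the starting vertex, with $|S|\ge2$.
Let $\P$ and $\P^S$ be the laws of the process on the whole graph and on the
subgraph induced by $S$. For a jump within $S$, passing to the subgraph keeps the
factor $w(\ell_j)$ in \eqref{eq:step} and can only decrease $R$. Hence
$$\P[H\cap\{X\text{ never leaves }S\}]\le\P^S[H]$$
for every event $H$ determined by finitely many jumps and holding times, and so
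for every $H$ by the monotone class theorem. Let $H$ be the event that all of $S$
is visited and the number of unbounded local times is not $1$. Then $\P^S[H]=0$
by Lemma \ref{lem:every}. It remains to sum over the countably many sets $S$.
\end{proof}

\begin{remark}
On an infinite connected graph of bounded degree, the VRJP almost surely visits
finitely many vertices if $w$ is non-decreasing and satisfies \eqref{eq:strong},
and the initial local times are bounded away from $0$ and $\infty$
\cite[Theorem 1.2(a)]{CN24}. In that setting, Corollary \ref{cor:general} shows
that exactly one local time is unbounded, without the differentiability and
growth conditions of \cite[Theorem 1.2(b)]{CN24}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BHS19}
R. Bauerschmidt, T. Helmuth\ and\ A. Swan, Dynkin isomorphism and Mermin--Wagner
theorems for hyperbolic sigma models and recurrence of the two-dimensional
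vertex-reinforced jump process, Ann. Probab. {\bf 47} (2019), no.~5, 3375--3396.

\bibitem{CN24}
A. Collevecchio\ and\ T.-M. Nguyen, Strongly vertex-reinforced jump process on
graphs with bounded degree, arXiv:2401.04366 (2024, revised version).

\bibitem{CNV22}
A. Collevecchio, T.-M. Nguyen\ and\ S. Volkov, Vertex-reinforced jump process on
the integers with nonlinear reinforcement, Ann. Appl. Probab. {\bf 32} (2022),
no.~4, 2671--2705.

\bibitem{DV04}
B. Davis\ and\ S. Volkov, Vertex-reinforced jump processes on trees and finite
graphs, Probab. Theory Related Fields {\bf 128} (2004), no.~1, 42--62.

\bibitem{RN21}
O. Raimond\ and\ T.-M. Nguyen, Strongly vertex-reinforced jump process on a
complete graph, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 57} (2021), no.~3,
1549--1568.

\bibitem{ST15}
C. Sabot\ and\ P. Tarr\`es, Edge-reinforced random walk, vertex-reinforced jump
process and the supersymmetric hyperbolic sigma model, J. Eur. Math. Soc.
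{\bf 17} (2015), no.~9, 2353--2378.

\bibitem{TV11}
B. T\'oth\ and\ B. Vet\H{o}, Continuous time `true' self-avoiding random walk on
$\mathbb Z$, ALEA Lat. Am. J. Probab. Math. Stat. {\bf 8} (2011), 59--75.

\end{thebibliography}
\end{document}
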